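# A short proof of the stability criterion for phase boundaries in Hadamard materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freistühler, Morales, Plaza and Vallejo determined when a family of static phase boundaries in a planar Hadamard material is dynamically stable, under both Maxwell and Abeyaratne–Knowles kinetics. We give a short, self-contained proof of their classification. The linearized interface conditions reduce to a $3\times3$ system governed by a constant Hermitian matrix, whose norm is the critical shear modulus. One inner product then locates the zeros of the Lopatinskiĭ determinant on the whole closed half-plane, for both kinetic rules at once.

## 1. The theorem

### The model

Fix $\mu>0$, $J_0>1$ and $\varepsilon\ge0$. A planar motion $y(x,t)$ with $F=\nabla y$ obeys $y_{tt}=\operatorname{div}\sigma(F)$, where

$$
W(F)=\frac\mu2|F|^2+h(\det F),\qquad h(J)=\frac{\big((J-J_0)^2-1\big)^2}{4J_0},
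$$

$$
\sigma(F)=\frac{\partial W}{\partial F}=\mu F+h'(\det F)\operatorname{Cof}F .
$$

Write $[f]=f^+-f^-$ and $\langle f\rangle=\frac12(f^++f^-)$. Across an interface with unit normal $n$ and normal speed $s$ we impose

$$
[y]=0,\qquad [\sigma]n+s[y_t]=0,\qquad g:=[W]-([F]n)\cdot(\langle\sigma\rangle n)-\varepsilon s=0. \tag{1}
$$

The last condition is the Maxwell rule if $\varepsilon=0$, and the linear Abeyaratne–Knowles rule [AK] if $\varepsilon>0$.

The phase boundary under study is $y=F^\pm x$ for $\pm x_1>0$, where

$$
F^\pm=\operatorname{diag}(J^\pm/\beta,\ \beta),\qquad J^\pm=J_0\pm\frac1{\sqrt3},\qquad \beta=\sqrt{3\mu J_0/2}. \tag{2}
$$

### Stability

We use the notion of Freistühler and Plaza [FP]. Perturb $y$ by $u=U^\pm(x_1)e^{\lambda t+i\xi x_2}$ and move the interface to $x_1=\varphi e^{\lambda t+i\xi x_2}$. The frequencies range over

$$
\Gamma=\{(\lambda,\xi)\in\mathbb C\times\mathbb R:\ \operatorname{Re}\lambda\ge0,\ |\lambda|^2+\xi^2=1\}.
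$$

For $\operatorname{Re}\lambda>0$, the solutions $U^\pm$ of the linearized equation of motion that decay away from the interface form a two-dimensional space on each side. The spaces of their boundary data are extended to $\operatorname{Re}\lambda=0$ by continuity. Linearizing (1) gives five equations for the four amplitudes and $\varphi$. Their determinant is the *Lopatinskiĭ determinant* $\Delta(\lambda,\xi)$, and its zeros do not depend on the choice of bases. The Appendix matches this description with the matrix notation of [FP, FMPV].

The phase boundary is

- *uniformly stable* if $\Delta$ has no zero in $\Gamma$;
- *weakly stable* if $\Delta$ has zeros in $\Gamma$, but none with $\operatorname{Re}\lambda>0$;
- *strongly unstable* if $\Delta$ has a zero with $\operatorname{Re}\lambda>0$.

**Theorem** ([FMPV, Theorems 6.4 and 6.6]). *Let $\mu_*=\frac23\sqrt{1+\frac1{3J_0^2}}$. The phase boundary (2) is classified as follows.*

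| | $\mu<\mu_*$ | $\mu=\mu_*$ | $\mu>\mu_*$ |
|---|---|---|---|
| $\varepsilon=0$ | strongly unstable | weakly stable | weakly stable |
| $\varepsilon>0$ | strongly unstable | weakly stable | uniformly stable |

### Previous work and what is new

The framework is due to [FP]. Plaza [P] evaluated $\Delta$ numerically for martensite twins, and Grabovsky and Truskinovsky [GT] studied the variational stability of the present model.

The only earlier proof of the Theorem that I know is the original one in [FMPV]. It assembles and expands the $5\times5$ determinant, and treats the two kinetic rules separately. For $\varepsilon>0$ it examines the real axis and two ranges of the imaginary axis. It then traces the image of a large quarter-disc contour and applies the argument principle. The case $\mu=\mu_*$ needs a further argument.

What is new here is the proof, which rests on the Hermitian normal form (8). It needs no expansion of $\Delta$ and no contour. A single lemma covers both kinetic rules, all $\mu$, and both interior and boundary frequencies. The lemma also gives more than [FMPV] in the unstable regime: for $\varepsilon>0$, every zero has real $\lambda$.

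Two ingredients are borrowed ideas. Describing a half-space by an impedance matrix is classical in the theory of surface and interfacial waves [BL, DF]. Excluding zeros by a quadratic form is the usual energy method, which Vallejo [V] used in place of the argument principle for a half-space with impedance boundary conditions. No result from any of these papers is used in the proof.

## 2. The linearized interface conditions

Put

$$
q=-\frac23,\qquad p=\frac{q}{\sqrt3\,J_0},\qquad a=\frac2{\sqrt3\,\beta},\qquad\text{so that}\quad p^2+q^2=\mu_*^2 .
$$

**The base state.** From the formula for $h$,

$$
h(J^+)=h(J^-),\qquad h'(J^\pm)=\pm p,\qquad h''(J^\pm)=0 .
$$

Thus $\sigma^\pm=\operatorname{diag}(\mu J^\pm/\beta\pm p\beta,\ \mu\beta\pm pJ^\pm/\beta)$, and

$$
[F]=a\,e_1\otimes e_1,\qquad [\sigma_{11}]=\mu a+2p\beta=0,\qquad [\sigma_{22}]=2pJ_0/\beta=qa. \tag{3}
$$

Also $[W]=\mu a\langle F_{11}\rangle=a\langle\sigma_{11}\rangle$. So (2) satisfies (1) with $n=e_1$ and $s=0$.

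**The bulk.** Since $h''(J^\pm)=0$, the linearized stress is $\dot\sigma^\pm=\mu\nabla u\pm p\operatorname{Cof}\nabla u$. Since $\operatorname{div}\operatorname{Cof}\nabla u=0$, the linearized equation of motion is the wave equation $u_{tt}=\mu\nabla^2u$. Its decaying modes are

$$
U^\pm=w^\pm e^{\mp\omega x_1},\qquad w^\pm\in\mathbb C^2,\qquad \omega^2=\lambda^2/\mu+\xi^2,
$$

with $\operatorname{Re}\omega>0$ when $\operatorname{Re}\lambda>0$. Explicitly, $\omega=(\lambda/\sqrt\mu+i\xi)^{1/2}(\lambda/\sqrt\mu-i\xi)^{1/2}$ with principal roots, and this is continuous on $\Gamma$.

Taking the imaginary part of $\omega^2$ gives $\mu\operatorname{Re}\omega\operatorname{Im}\omega=\operatorname{Re}\lambda\operatorname{Im}\lambda$. Hence

$$
\operatorname{Re}\omega\ge0,\qquad \operatorname{Im}\omega\,\operatorname{Im}\lambda\ge0 \tag{4}
$$

when $\operatorname{Re}\lambda>0$, and by continuity on all of $\Gamma$.

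From now on we drop the factor $e^{\lambda t+i\xi x_2}$. The first column of $\operatorname{Cof}\nabla u$ is $(\partial_2u_2,-\partial_2u_1)^\top$, so the tractions at $x_1=0$ are

$$
T^\pm:=\dot\sigma^\pm e_1=\mp Zw^\pm,\qquad Z=\begin{pmatrix}\mu\omega&-ip\xi\\ ip\xi&\mu\omega\end{pmatrix}.
$$

Both phases have the same impedance matrix $Z$. Therefore

$$
[T]=-2Z\langle w\rangle,\qquad \langle T\rangle=-\tfrac12Z[w]. \tag{5}
$$

**The interface.** The perturbations of the normal and the speed are $\dot n=-i\xi\varphi e_2$ and $\dot s=\lambda\varphi$. The normal makes no contribution to $\dot g$, because $[F]$ and $\langle\sigma\rangle$ are diagonal. So

$$
\dot g=[\sigma_{11}\partial_1u_1+\sigma_{22}\partial_2u_2]-\langle\sigma_{11}\rangle[\partial_1u_1]-a\langle T_1\rangle-\varepsilon\lambda\varphi .
$$

The $\sigma_{11}$ terms cancel by (3). The linearization of (1) is therefore

$$
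[w]+a\varphi e_1=0,\qquad [T]-i\xi qa\varphi e_2=0,\qquad i\xi[\sigma_{22}w_2]-a\langle T_1\rangle-\varepsilon\lambda\varphi=0. \tag{6}
$$

Take as unknowns $[w]$ and $X=(\langle w_1\rangle,\langle w_2\rangle,a\varphi/2)^\top$. The first equation in (6) says that $[w]=-2X_3e_1$. Then $w_2^\pm=X_2$, and (5) gives $\langle T_1\rangle=\mu\omega X_3$. Divide the other two equations by $-2$ and $-a$ respectively. With $\kappa=2\varepsilon/a^2$, they become

$$
Z\binom{X_1}{X_2}+iq\xi X_3e_2=0,\qquad -iq\xi X_2+(\mu\omega+\kappa\lambda)X_3=0. \tag{7}
$$

This is the system $LX=0$, where

$$
\boxed{\,L(\lambda,\xi)=\mu\omega I+\kappa\lambda\,e_3e_3^\top+\xi H,\qquad H=\begin{pmatrix}0&-ip&0\\ ip&0&iq\\ 0&-iq&0\end{pmatrix}.\,} \tag{8}
$$

Thus **$\Delta$ vanishes exactly where $L$ is singular.** The matrix $H$ is Hermitian with characteristic polynomial $t(t^2-p^2-q^2)$, so its eigenvalues are $0$ and $\pm\mu_*$.

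## 3. Proof of the Theorem

**Lemma.** *If $L$ is singular at $(\lambda,\xi)\in\Gamma$, then $\xi\ne0$, $\lambda^2$ is real, and*

$$
\mu\lambda^2\le(\mu_*^2-\mu^2)\,\xi^2. \tag{9}
$$

*If moreover $\varepsilon>0$, then $\lambda$ itself is real.*

*Proof.* Let $LX=0$ with $|X|=1$. Then $X^*LX=0$ reads

$$
\mu\omega+\kappa|X_3|^2\lambda=-\xi\,X^*HX .
$$

The right side is real and at most $\mu_*|\xi|$. By (4), the imaginary parts of the two terms on the left cannot have opposite signs, so both terms are real. Both are nonnegative, because $\operatorname{Re}\omega\ge0$ and $\operatorname{Re}\lambda\ge0$. Hence

$$
0\le\mu\omega\le\mu_*|\xi| .
$$

It follows that $\mu\lambda^2=\mu^2\omega^2-\mu^2\xi^2$ is real and satisfies (9). If $\xi=0$, then $\omega=0$ and so $\lambda=0$, which is impossible on $\Gamma$.

Finally, $X_3\ne0$. Otherwise the third row of $LX=0$ would give $X_2=0$, and the second row would then give $X_1=0$. Since $\kappa|X_3|^2\lambda$ is real, $\lambda$ is real whenever $\varepsilon>0$. ∎

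*Proof of the Theorem.* Note that $L(0,1)=\mu I+H$ has eigenvalues $\mu$ and $\mu\pm\mu_*$.

**Suppose $\mu<\mu_*$.** On the arc of $\Gamma$ where $\lambda\ge0$ and $\xi\ge0$, the matrix $L$ is Hermitian and continuous. Its least eigenvalue is $\mu-\mu_*<0$ at $(0,1)$. It is positive at $(1,0)$, where $L$ is diagonal with positive entries. So it vanishes at a point with $\lambda>0$, and the phase boundary is strongly unstable.

**Suppose $\mu\ge\mu_*$.** By (9), every zero has $\lambda^2\le0$, hence $\operatorname{Re}\lambda=0$. It remains to decide whether a zero exists.

- If $\mu=\mu_*$, then $L(0,1)$ is singular. The phase boundary is weakly stable.
- If $\varepsilon=0$, take a point of $\Gamma$ with $\lambda=i\sqrt\mu\,\xi$. There $\omega=0$, so $L=\xi H$ is singular. The phase boundary is weakly stable.
- If $\varepsilon>0$ and $\mu>\mu_*$, the Lemma says that a zero would have $\lambda$ real and $\lambda^2<0$. So there is none, and the phase boundary is uniformly stable. ∎

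## 4. Remarks

1. **General kinetic rules.** Replace $-\varepsilon s$ in (1) by any differentiable $\tilde g$ that vanishes identically at $s=0$ and has $\partial_s\tilde g<0$ at the base state. The linearization is again (6), with $\varepsilon=-\partial_s\tilde g$. So the second row of the table holds for all such rules.

2. **A cross-check.** Although the proof does not need it, expanding (8) gives
$$
\det L=\mu\omega(\mu^2\omega^2-\mu_*^2\xi^2)+\kappa\lambda(\mu^2\omega^2-p^2\xi^2),\qquad \kappa=\tfrac94\mu J_0\varepsilon .
$$
This equals $-\frac{\mu^3}{4}\widehat\Delta$, where $\widehat\Delta$ is the normalized determinant of [FMPV, Lemma 6.1].

## Appendix. Agreement with the notation of [FP, FMPV]

This appendix only translates notation. Let $B_i^j=\partial\sigma_j/\partial F_i$, where subscripts on $\sigma$ and $F$ denote columns, and let $C=(B_1^1)^{-1}$. For a static interface with normal $e_1$, the definition in [FMPV, Section 5] is

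$$
\Delta=\det\begin{pmatrix}R_-&Q&R_+\\ -(D_-g)K_-R_-&\ -\lambda\,\partial_sg+i\xi\,\partial_{n_2}g\ &(D_+g)K_+R_+\end{pmatrix},\qquad Q=\binom{[F]e_1}{-i\xi[\sigma]e_2}.
$$

Here $D_\pm$ is the derivative with respect to $(F^\pm,y_t^\pm)$. The columns of $R_+$ span the unstable space of $M_+$, and those of $R_-$ span the stable space of $M_-$. The matrices $M_\pm$ and $K_\pm$ are the values at $F^\pm$ of

$$
M=\begin{pmatrix}i\xi CB_2^1&-C\\ \xi^2B_1^2CB_2^1-\lambda^2I-\xi^2B_2^2&\ i\xi B_1^2C\end{pmatrix},\qquad
K=\begin{pmatrix}i\xi CB_2^1&-C\\ -i\xi I&0\\ -\lambda I&0\end{pmatrix}.
$$

For a mode $U(x_1)$, the traction and the linearized equation of motion are

$$
T=B_1^1U'+i\xi B_2^1U,\qquad \lambda^2U=T'+i\xi\,(B_1^2U'+i\xi B_2^2U).
$$

Solving for $U'$ and $T'$ gives

$$
\binom UT'=-M\binom UT,\qquad K\binom UT=-\begin{pmatrix}U'\\ i\xi U\\ \lambda U\end{pmatrix}.
$$

The first identity says that $R_\pm$ span the boundary data $(U,T)$ of the decaying modes. We may therefore take $R_\pm=\binom{I}{\mp Z}$, which is continuous and of rank two on all of $\Gamma$. The second identity says that $-K$ returns the perturbation of $(F,y_t)$.

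Hence the $5\times5$ matrix above, applied to $(-w^-,\varphi,w^+)$, gives exactly the left sides of (6), with the sign of the last one reversed. The two descriptions of $\Delta$ agree.
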